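# Necessary and sufficient conditions for mixing in infinite measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liverani and Terhesiu proved mixing for infinite measure preserving systems whose return time has tail index $\beta\in(0,1)$, under quantitative hypotheses (H2) and (H4) on the transfer operators. For $\beta>1/2$ we replace both hypotheses by mere continuity, and show that their conclusion is equivalent to the absence of clusters of long excursions. When clusters occur, we identify the modified constant. For all $\beta\in(0,1)$ we extend the Caravenna–Doney criterion from independent variables to operator renewal sequences. We also prove a version of this criterion that assumes no decay of operator norms.

## 1. Setting and results

### 1.1 Setting

Let $f$ be a conservative measure preserving map of $(M,\mu)$, invertible or not, and let $\mu(Y)=1$. Let $\varphi$ be the first return time to $Y$ and $F=f^\varphi$. Put
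$$X_i=\varphi\circ F^i,\quad S_k=X_0+\dots+X_{k-1},\quad p_n=\mu(\varphi=n),\quad A(x)=1/\mu(\varphi>x).$$
Throughout, $A$ is regularly varying of index $\beta\in(0,1)$, and $d_0=[\Gamma(\beta)\Gamma(1-\beta)]^{-1}$.

Let $(\mathcal B,\|\cdot\|)\subset(\mathcal B_w,\|\cdot\|_w)$ be continuously embedded Banach spaces. We always assume the following.

**(S1) Transfer operators.** There are bounded operators $R_m$ ($m\ge1$) and $R(z)$ ($|z|\le1$) on $\mathcal B$, with $R(z)=\sum R_mz^m$ for $|z|<1$. There is a class $\mathcal C\ni1$ of bounded functions on $Y$, each $v\in\mathcal C$ defining a vector $v\mu\in\mathcal B$ and a functional $\langle\cdot,v\rangle\in\mathcal B'$. Give $R(z)$ the symbol $g(n)=z^n$ and $R_m$ the symbol $g(n)=1_{n=m}$. For such operators $B_i$ with symbols $g_i$,
$$\langle B_{k-1}\cdots B_0\,v\mu,w\rangle=\int_Y v\prod_{i<k}g_i(X_i)\;w\circ F^k\,d\mu\qquad(k\ge0).$$

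**(S2) Spectral gap.** $R(1)^k\to P$ exponentially fast in norm, where $Ph=\langle h,1\rangle\mu$.

**(S3) Lasota–Yorke inequality and aperiodicity.** For some $\theta<1$ and all $|z|\le1$,
$$\|R(z)^kh\|_w\le C|z|^k\|h\|_w,\qquad \|R(z)^kh\|\le C|z|^k(\theta^k\|h\|+\|h\|_w).$$
Also $1\notin\operatorname{spec}R(z)$ for $z\ne1$.

**(S4) Continuity.** The map $z\mapsto R(z)\in\mathcal L(\mathcal B,\mathcal B_w)$ is continuous on $|z|\le1$.

Conditions (S1)–(S3) and regular variation are what (H1), (H3) and (H5) of [LT] provide, with $\mathcal C=C^\alpha$. Condition (S4) follows from each version of their (H4).

For $v,w\in\mathcal C$, extended by zero outside $Y$, put $\rho_n=\int_M v\,w\circ f^n\,d\mu$. Then $\rho_n=\langle T_nv\mu,w\rangle$, where $T(z)=(I-R(z))^{-1}=\sum T_nz^n$. For $\vartheta>0$ we study the property
$$\frac n{A(n)}\,\rho_n\longrightarrow\frac{d_0}{\vartheta}\int v\,d\mu\int w\,d\mu\qquad\text{for all }v,w\in\mathcal C.\tag{Mix$_\vartheta$}$$

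### 1.2 Previous results

For a sequence $r_n\ge0$ consider the condition
$$\lim_{\delta\to0}\limsup_{n\to\infty}\frac n{A(n)}\sum_{1\le j\le\delta n}r_{n-j}\frac{A(j)^2}{j}=0.\tag{CD}$$

For independent $X_i$, the strong renewal theorem was proved by Garsia and Lamperti [GL] for $\beta>1/2$, and by Doney [D] when $p_n=O(1/(nA(n)))$. Caravenna and Doney [CD] proved that it holds if and only if $p$ satisfies (CD).

For dynamical systems, (Mix$_1$) is known in the following cases.

- Melbourne and Terhesiu [MT1]: $\beta>1/2$ and $\|R_n\|=O(p_n)$.
- Gouëzel [G1]: any $\beta$, and $\|R_n\|=O(1/(nA(n)))$.
- Liverani and Terhesiu [LT, Theorem 1.1]: Gouëzel's case, or $\beta>1/2$ under two further hypotheses. The first, (H4)(ii), is $\sum_{m>n}\|R_m\|_{\mathcal B\to\mathcal B_w}=O(n^{-\beta+\epsilon_0})$ with $\epsilon_0$ small. The second, (H2), is used in the form $\sum_{m>n}|\langle R_mh,1\rangle|\le n^{-\varpi\beta+o(1)}\|h\|_w$, with $\varpi\beta>\epsilon_0$.

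Related sufficient conditions for invertible maps and for flows are in [M, MT2, DN, T]. I know of no extension of the Caravenna–Doney criterion to dynamical systems, even when $F$ is Gibbs–Markov.

### 1.3 New results

Let $L(x)=\lceil\log^2x\rceil$, $Z_x=X_1+\dots+X_{L(x)}$, and
$$\vartheta(x)=\frac{\int(1-e^{-X_0/x})\,e^{-Z_x/x}\,d\mu}{\int(1-e^{-X_0/x})\,d\mu}.$$

**Theorem 1.** *Let $\beta>1/2$ and $\vartheta>0$. Then (Mix$_\vartheta$) holds if and only if $\vartheta(x)\to\vartheta$ as $x\to\infty$. In particular, (Mix$_1$) holds if and only if*
$$\mu(Z_x>x\mid X_0>x)\to0.\tag{N}$$

The hypotheses of [LT] give $\mu(X_0>x,\ X_i>x/L(x))\le x^{-\beta+\epsilon_0-\varpi\beta+o(1)}$ uniformly in $i\ge1$, and hence (N).

Call $r$ *admissible* if $\sum_{m>n}r_m=O(1/A(n))$ and $r$ satisfies (CD).

**Theorem 2.** *Let $\beta\in(0,1)$.*

*(a) If $\|R_n\|\le r_n$ with $r$ admissible, then $\frac n{A(n)}T_n\to d_0P$ in the operator norm of $\mathcal B$.*

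*(b) If $\|R_n\|=O(p_n)$, the following are equivalent: this norm convergence; (Mix$_1$); $\mu(Y\cap f^{-n}Y)\sim d_0A(n)/n$; condition (CD) for $p$.*

When $\beta>1/2$, the tail bound alone makes the upper limit in (CD) $O(\delta^{2\beta-1})$. When $r_n=C/(nA(n))$, it is $O(\delta^{2\beta})$. So (a) contains both the case of [MT1] and that of [G1], and (b) shows that (CD) is sharp.

The last theorem replaces operator bounds by a condition on $\mu$. Let $K=\lfloor1/\beta\rfloor+1$ and consider
$$\mu(X_{i_1}=m_1,\dots,X_{i_k}=m_k)\le C\,r_{m_1}\cdots r_{m_k}\qquad(k\le K,\ i_1<\dots<i_k),\tag{Q}$$
$$r_n(\log n)^D=O(A(n)/n)\qquad\text{for every }D.\tag{L}$$
The term $j=1$ of (CD) already gives $r_n=o(A(n)/n)$, so (L) asks only for a logarithmic margin.

**Theorem 3.** *Let $\beta\in(0,1)$.*

*(a) If (Q) holds for an admissible $r$ satisfying (L), then (Mix$_1$) holds.*

*(b) If (Q) and (L) hold with $r=p$, then (Mix$_1$) holds if and only if $p$ satisfies (CD).*

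By (S1) and (S3), the bound $\|R_m\|\le r_m$ implies (Q). So does $\|R_m\|_{\mathcal B_w\to\mathcal B_w}\le r_m$, when $\langle\cdot,1\rangle$ is continuous on $\mathcal B_w$ as in [LT]. Thus, for correlations, Gouëzel's hypothesis may be checked in the weak space, or just on joint probabilities.

Section 7 gives two examples outside the earlier results.

**Method.** First, we approximate $T(z)$ by a polynomial in $R(z)$ of small degree. By (S1), products of operators then become probabilities. Truncation at logarithmic times is in the spirit of [KL].

Second, we iterate the standard identity $T'=TR'T$ until Cauchy's integral converges absolutely, and then descend. This is an analytic counterpart of the successive removal of big jumps in [CD]. The necessity proof also follows the one-big-jump idea of [CD].

## 2. Preliminaries

Write $[H]_n$ for the $n$th Taylor coefficient of $H$, and put $a=a(z)=A(1/|1-z|)\ge1$. We use the theorems of Karamata and Potter [BGT] freely. If $\sum_{m>n}r_m=O(1/A(n))$, then
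$$\sum_m r_m\min(m,x)\le Cx/A(x),\qquad \sum_mr_m|1-z^m|\le C/a(z).\tag{1}$$
With $s=1+it$, Cauchy's formula reads
$$[H]_n=\frac1{2\pi n}\int_{-\pi n}^{\pi n}e^sH(e^{-s/n})\,dt.\tag{2}$$
On this circle $|1-z|\asymp|s|/n$. So for every $\beta'\in(0,\beta)$,
$$a(e^{-s/n})\le CA(n)|s|^{-\beta'}.\tag{3}$$
We also recall that $\frac1{2\pi}\int_{\mathbb R}e^ss^{-\gamma}dt=1/\Gamma(\gamma)$ for $\gamma>1$.

### 2.1 A polynomial approximation of $T(z)$

By (S3), $\|R(z)^k\|\le C$. By Cauchy's estimate, $\|R_m\|\le C$.

As in [LT, §3.2], the Keller–Liverani theorem [KL] gives the following for every sufficiently small neighbourhood $V$ of $1$ in the closed disc.

- For $z\in V$, the operator $R(z)$ has a simple eigenvalue $\lambda(z)$ with spectral projection $P(z)$. We have $\lambda(z)\to1$ as $z\to1$, $\|P(z)\|\le C$, and $\|R(z)^k(I-P(z))\|\le C\sigma^k$ for some $\sigma<1$.
- For $z\notin V$, $\|T(z)\|\le C$.

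The assumption on residual spectrum in [KL] is not needed here. Their lower bound for $\zeta-R(z)$ holds along paths joining the relevant $\zeta$ to $\{|\zeta|>1\}$, so invertibility follows by the continuity method.

Put
$$\tilde R=\tfrac12(I+R(z)),\qquad\tilde\lambda=\tfrac12(1+\lambda),\qquad\chi=(1-\lambda)^{-1}.$$
Outside $V$ set $P(z)=0$ and $\chi=\tilde\lambda=0$. We use $\tilde R$ because $R(z)$ may have other eigenvalues of modulus one. After increasing $\sigma<1$,
$$\|\tilde R^k(I-P(z))\|\le C\sigma^k\qquad(|z|\le1).\tag{4}$$
On $V$ this follows from the binomial formula. Outside $V$, the resolvent of $R(z)$ is uniformly bounded on a fixed disc about $1$, and on $\{|\zeta|\ge1+\eta\}$ for each $\eta>0$. For $\eta$ small and $\sigma$ near $1$, these sets cover $\{|\zeta+1|\ge2\sigma\}$. Cauchy's integral then gives (4).

For $|z|<1$ we have $T=\frac12\sum_{j\ge0}\tilde R^j$. Consider the ranges of $P(z)$ and $I-P(z)$ separately. By (4), uniformly in integers $L,H\ge0$,
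$$T=\chi P(z)+O(1),\qquad \tilde R^{L+H}T=\chi\tilde\lambda^H\tilde R^L+O\big((1+|\chi|)\sigma^L\big).\tag{5}$$
In particular,
$$T=\tfrac12\sum_{j<L}\tilde R^j+\chi\tilde R^L+O\big((1+|\chi|)\sigma^L\big).\tag{6}$$

Each $\tilde R^j$ is a convex combination of the powers $R(z)^i$, $i\le j$. Hence (S1) gives
$$|\langle\tilde R^{j_k}R_{m_k}\tilde R^{j_{k-1}}\cdots R_{m_1}\tilde R^{j_0}v\mu,w\rangle|\le |v|_\infty|w|_\infty\sup_{i_1<\dots<i_k}\mu(X_{i_1}=m_1,\dots,X_{i_k}=m_k).\tag{7}$$

### 2.2 The leading eigenvalue

For $z\in V$,
$$\int v\,z^{S_L}\,w\circ F^L\,d\mu=\lambda(z)^L\langle P(z)v\mu,w\rangle+O(\sigma^L).\tag{8}$$
Let $z\to1$ and then $L\to\infty$. By (S2),
$$\langle P(z)v\mu,w\rangle\to\int v\,d\mu\int w\,d\mu\qquad(z\to1).\tag{9}$$

Let $\Psi_L(z)=\int z^{S_L}d\mu$. By (1), $|\Psi_L-1|\le CL/a$. Computing $\Psi_L-\Psi_{L+1}$ both by (8) and by stationarity gives
$$(1-\lambda)\Psi_L=\int(1-z^{X_0})z^{X_1+\dots+X_L}d\mu+O(\sigma^L).$$
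The choice $L=L(1/|1-z|)$ shows that $|1-\lambda|\le C/a$ near $1$. Since $\int(1-e^{-X_0/x})d\mu\sim\Gamma(1-\beta)/A(x)$, we also get
$$A(x)\big(1-\lambda(e^{-1/x})\big)=\Gamma(1-\beta)\vartheta(x)+o(1).\tag{10}$$
For fixed $\epsilon>0$, the same proof gives (10) with $Z_{\epsilon x}$ in place of $Z_x$ in the definition of $\vartheta(x)$.

**Lemma 4.** *Condition (N) is equivalent to $\vartheta(x)\to1$. It holds if (Q) holds with $\sum_{m>n}r_m=O(1/A(n))$.*

*Proof.* We have
$$1-\vartheta(x)\asymp A(x)\int(1-e^{-X_0/x})(1-e^{-Z_x/x})\,d\mu,$$
so $\vartheta(x)\to1$ implies (N).

Conversely, assume (N). Replace $Z_x$ by $Z_{\epsilon x}$, which changes $\vartheta(x)$ by $o(1)$. In the limit, the sets $\{X_0\le\epsilon x\}$ and $\{Z_{\epsilon x}\le\epsilon x\}$ contribute at most $C\epsilon^{1-\beta}$ and $C\epsilon$. The rest contributes $o(1)$ by (N). Now let $\epsilon\to0$.

Under (Q), a union bound shows that the probability in (N) is at most $CL(x)/A(x/L(x))$, which tends to $0$. ∎

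**Lemma 5.** *Suppose $\vartheta(x)\to\vartheta>0$, and put $\kappa=\vartheta\Gamma(1-\beta)$. Then*
$$A(x)\big(1-\lambda(e^{-s/x})\big)\to\kappa s^\beta$$
*uniformly on compact subsets of $\{\operatorname{Re}s\ge0\}\setminus\{0\}$. After shrinking $V$, we have $|\chi|\le Ca$ and $|\tilde\lambda|\le e^{-c/a}$ for some $c>0$.*

*Proof.* Call the left side $y_x(s)$. For real $s>0$, convergence follows from (10) and regular variation.

Fix $u>0$ and let $k=\lfloor uA(x)\rfloor$. By (8) and (9),
$$\Psi_k(e^{-s/x})=\lambda(e^{-s/x})^k+o(1),$$
uniformly for bounded $s$. For real $s>0$ this tends to $e^{-u\kappa s^\beta}$. By the continuity theorem for Laplace transforms, $S_k/x$ converges in law. Hence the convergence is uniform on compact subsets of the closed half-plane.

We know that $y_x$ is uniformly bounded on $|s|=1$. Suppose that $x_j\to\infty$, $s_j\to s$ with $|s_j|=1$, and $y_{x_j}(s_j)\to y$. Then $e^{-uy}=e^{-u\kappa s^\beta}$ for all $u>0$, so $y=\kappa s^\beta$. This proves uniform convergence on $|s|=1$. Regular variation extends it to compact sets.

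Finally, $\operatorname{Re}s^\beta\ge\cos(\pi\beta/2)>0$ on the unit half-circle. So $\operatorname{Re}(1-\lambda)\asymp|1-\lambda|\asymp1/a$ near $1$, which gives both bounds. ∎

## 3. Proof of Theorem 1

Put $G(z)=\langle T(z)v\mu,w\rangle=\sum\rho_nz^n$ and $\xi=\int v\,d\mu\int w\,d\mu$.

Assume (Mix$_\vartheta$) and take $v=w=1$. The Abelian theorem gives $G(e^{-1/x})\sim A(x)/(\vartheta\Gamma(1-\beta))$. By (5), (9) and (10), $\vartheta(x)\to\vartheta$.

Conversely, assume $\vartheta(x)\to\vartheta$. By (5), (9) and Lemma 5,
$$h_n(s):=G(e^{-s/n})/A(n)\to\xi\kappa^{-1}s^{-\beta}$$
locally uniformly on $\operatorname{Re}s>0$. So the derivatives converge too. Formula (2), applied to $zG'(z)$, gives
$$\frac{n\rho_n}{A(n)}=-\frac1{2\pi}\int_{-\pi n}^{\pi n}e^sh_n'(s)\,dt.\tag{11}$$

To dominate the integrand, write
$$zG'(z)=\sum_m mz^mG_m(z),\qquad G_m=\langle TR_mTv\mu,w\rangle.$$
Take $L=L(n)$. By (6), (7) and stationarity,
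$$|G_m(z)|\le C(L+a)^2(p_m+\sigma^L).$$
For $|z|=e^{-1/n}$, (1) gives $\sum m|z|^m(p_m+\sigma^L)\le Cn/A(n)$.

Choose $\beta'\in(1/2,\beta)$. Since $|s|\le Cn$, we have $L\le CA(n)|s|^{-\beta'}$. Together with (3), this gives
$$|h_n'(s)|=\frac{|zG'(z)|}{nA(n)}\le C\frac{(L+a)^2}{A(n)^2}\le C|s|^{-2\beta'}.$$
By dominated convergence, (11) tends to $\xi\kappa^{-1}\beta/\Gamma(1+\beta)=\xi d_0/\vartheta$. The statement about (N) follows from Lemma 4. ∎

## 4. The descent, and proof of Theorem 2(a)

In Sections 4–6, condition (Q) holds. So Lemma 5 applies with $\kappa=\Gamma(1-\beta)$. Put
$$b_k(l)=\frac{A(l)^k}{l+1},\qquad c_k=\frac1{\kappa^k\Gamma(k\beta)},\qquad \Phi_k(\delta)=\int_0^{1-\delta}\beta x^{-\beta}(1-x)^{(k+1)\beta-1}dx.$$
Then $c_1=d_0$, and the Beta integral gives $kc_{k+1}\Phi_k(0)=c_k$.

By Karamata's theorem, the measures $\frac{A(l)}l\sum_{m\le l}mp_m\delta_{m/l}$ converge weakly on $[0,1]$ to $\beta x^{-\beta}dx$. Hence, for $0<\delta<1$,
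$$\frac1l\sum_{m\le(1-\delta)l}mp_m\,b_{k+1}(l-m)\sim\Phi_k(\delta)\,b_k(l).\tag{12}$$

In the rest of this section and in Section 5, $r$ is admissible. Replacing $r_m$ by $Cr_m+m^{-2}$ preserves all hypotheses, so we assume $r_m\ge\max(p_m,m^{-2})$. For a sequence $g\ge0$ define
$$\mathcal Dg(l)=\frac1l\sum_{m=1}^lmr_m\,g(l-m),\qquad r_l^*=\max_{l/2\le m\le l}r_m.$$
The term $j=1$ of (CD) gives $r_l^*=o(b_1(l))$.

**Lemma 6.** *For $k\ge1$ and $1\le J\le l/2$,*
$$\mathcal Dg(l)\le Cb_k(l)\sup_{j\ge J}\frac{g(j)}{b_{k+1}(j)}+r_l^*\sum_{0\le j<J}g(j).\tag{13}$$
*In particular, $g=o(b_{k+1})$ implies $\mathcal Dg=o(b_k)$. Moreover,*
$$\frac{kc_{k+1}}l\sum_{m=1}^lmp_m\,b_{k+1}(l-m)\sim c_kb_k(l).\tag{14}$$

*Proof.* In $\mathcal Db_{k+1}(l)$, the terms with $l-m<\delta l$ contribute at most
$$A(l)^{k-1}\sum_{0\le j<\delta l}r_{l-j}b_2(j)\le(\epsilon(\delta)+o(1))\,b_k(l).$$
Here $\epsilon(\delta)\to0$ as $\delta\to0$, by (CD). Together with (12) and $p\le r$, this proves (14).

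By (1), the remaining terms contribute at most $C\delta^{-1}b_k(l)$. Thus $\mathcal Db_{k+1}=O(b_k)$. Splitting the sum $\mathcal Dg(l)$ at $l-m=J$ gives (13). ∎

For a word $\mathbf m=(m_1,\dots,m_{k-1})$, possibly empty, put
$$T_{\mathbf m}=TR_{m_{k-1}}T\cdots R_{m_1}T,\qquad p_{\mathbf m}=\prod p_{m_i},\qquad r_{\mathbf m}=\prod r_{m_i}.$$
The product $T_{\mathbf m}$ has $k$ factors $T$. Since $zT'=\sum_mmz^mTR_mT$, the product rule gives
$$l\,[T_{\mathbf m}]_l=\sum_{i=1}^k\sum_{m=1}^lm\,[T_{\mathbf m^{i,m}}]_{l-m}.\tag{15}$$
Here $\mathbf m^{i,m}$ is $\mathbf m$ with the letter $m$ inserted in the $i$th of the $k$ possible places.

We use (15) in two cases.

- In the *operator case*, $G_{\mathbf m}=T_{\mathbf m}$ and $\xi=P$.
- In the *scalar case*, $G_{\mathbf m}=\langle T_{\mathbf m}v\mu,w\rangle$ and $\xi=\int v\,d\mu\int w\,d\mu$.

Given $N\le\infty$, define
$$e_k(l)=\sup_{\mathbf m}\frac{\big\|[G_{\mathbf m}]_l-c_kb_k(l)\,p_{\mathbf m}\xi\big\|}{r_{\mathbf m}},$$
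where $\mathbf m$ ranges over words of length $k-1$ with letters at most $N$. By (14) and (15),
$$e_k(l)\le k\,\mathcal De_{k+1}(l)+o(b_k(l))\qquad(1\le l\le N).\tag{16}$$
Here and below, $o(b_k(l))$ denotes a sequence that does not depend on $N$.

Since $T(0)=I$, we also have $e_k(0)\le C$ for $k\le K$. This uses $\|R_m\|\le r_m$ in the operator case and (Q) in the scalar case.

**Proof of Theorem 2(a).** Take the operator case with $N=\infty$. Since $\sum\|R_m\|<\infty$, the family $R(z)$ is norm continuous, so $P(z)\to P$ in norm. By (5) and Lemma 5,
$$\tau_l(s):=T(e^{-s/l})/A(l)\to\tau(s):=\kappa^{-1}s^{-\beta}P.$$
By (3), both sides are $O(|s|^{-\beta'})$ on the path in (2). Choose $\beta'$ with $K\beta'>1$.

Note that $PR_mP=p_mP$. For words of length $K-1$, replacing the factors one at a time gives
$$\Big\|\frac{T_{\mathbf m}(e^{-s/l})}{A(l)^K}-\frac{p_{\mathbf m}P}{\kappa^Ks^{K\beta}}\Big\|\le Cr_{\mathbf m}|s|^{-(K-1)\beta'}\|\tau_l(s)-\tau(s)\|.$$
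By (2) and dominated convergence, $e_K=o(b_K)$. Now (16) and Lemma 6 give $e_k=o(b_k)$ successively for $k=K-1,\dots,1$. The case $k=1$ is the assertion. ∎

## 5. Proof of Theorem 3(a)

We work in the scalar case. For a word of length $k-1$, with $2\le k\le K$, put
$$W_{\mathbf m}(z)=\langle\tilde R^LR_{m_{k-1}}\tilde R^L\cdots R_{m_1}\tilde R^Lv\mu,w\rangle.$$

**Lemma 7.** *Assume only that (Q) holds with $\sum_{m>n}r_m=O(1/A(n))$. Uniformly in $|z|<1$, $L\ge1$ and $\mathbf m$,*
$$W_{\mathbf m}=p_{\mathbf m}\xi+O\Big(\frac{Lr_{\mathbf m}}a+\sigma^L\prod_i\|R_{m_i}\|\Big),\tag{17}$$
$$G_{\mathbf m}=\chi^kp_{\mathbf m}\xi+O\big(L^ka^{k-1}(r_{\mathbf m}+a\sigma^L)\big).\tag{18}$$

*Proof.* By (S1), $W_{\mathbf m}(z)$ is a convex combination, with weights independent of $z$, of integrals
$$\int_Ev\prod_{i\in\mathcal I}z^{X_i}\;w\circ F^j\,d\mu.$$
Here the event $E$ prescribes the values $m_1,\dots,m_{k-1}$ at $k-1$ distinct times, and $\mathcal I$ consists of at most $kL$ other times.

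For $i\in\mathcal I$, (Q) and (1) give $\int_E|1-z^{X_i}|\,d\mu\le Cr_{\mathbf m}/a$. Therefore $|W_{\mathbf m}(z)-W_{\mathbf m}(1)|\le CLr_{\mathbf m}/a$. At $z=1$ we have $\tilde R^L=P+O(\sigma^L)$, and (17) follows.

Next substitute (6) for each factor $T$ in $G_{\mathbf m}$. Since $\|T\|\le Ca$, the remainders contribute $O(a^k\sigma^L)$. Expand the resulting product. One term is $\chi^kW_{\mathbf m}$. Each of the others has at most $k-1$ factors $\chi$, so by (7) and (Q) they total $O(L^ka^{k-1}r_{\mathbf m})$. Now apply (17). ∎

Let $N$ be large and finite, and take $L=L(N)$. We claim that for $2\le k\le K$ there is $\epsilon_k>0$ such that
$$e_k(l)\le o(b_k(l))+CL^Kb_k(l)(l+1)^{-\epsilon_k}\qquad(0\le l\le N),\tag{19}$$
with constants independent of $N$. The case $l=0$ was noted above.

*The case $k=K$.* Let $|z|=e^{-1/l}$ with $l\le N$, and let all letters be at most $N$. Then
$$a\sigma^L\le CN^{-2K}\le Cr_{\mathbf m}.$$
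Insert (18) into (2). By (3), Lemma 5 and dominated convergence, the main term gives $(c_K+o(1))b_K(l)p_{\mathbf m}\xi$.

Since $(K-1)\beta'<1$, the error term gives at most
$$CL^Kr_{\mathbf m}\big(A(l)l^{-\beta'}\big)^{K-1}.$$
The sequence $b_K$ is regularly varying of positive index $K\beta-1$. Taking $\beta'$ close to $\beta$ proves (19) for $k=K$.

*From $k+1$ to $k$.* Apply (13) to $g(j)=b_{k+1}(j)(j+1)^{-\epsilon_{k+1}}$. For every $k\ge1$ this gives
$$\mathcal Dg(l)\le CJ^{-\epsilon_{k+1}}b_k(l)+CJ^{k+1}r_l^*.\tag{20}$$
If $k\ge2$, then $r_l^*\le Cb_k(l)/A(l)$. Take $J$ to be a small power of $l$; bounded $l$ are absorbed in the constant. Then (16), (20) and Lemma 6 give (19) for $k$.

*The last step.* Take $k=1$, $l=N$ and $J=L^{(K+1)/\epsilon_2}$ in (20). By (16),
$$e_1(N)\le o(b_1(N))+CL^{-1}b_1(N)+CL^KJ^2r_N^*.$$
The factor $L^KJ^2$ is bounded by a power of $\log N$. So (L) gives $e_1(N)=o(b_1(N))$, which is (Mix$_1$). ∎

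## 6. Necessity of (CD)

Assume the hypothesis of Theorem 2(b) or of Theorem 3(b). In both cases (Q) holds with $r=p$. Take $v=w=1$. In view of parts (a), it remains to show that $\rho_n\sim c_1b_1(n)$ implies (CD) for $p$.

**Lemma 8.** *All coefficients $[G_m]_l$ are nonnegative. As $l\to\infty$, uniformly in $m$,*
$$[G_m]_l\ge(c_2-o(1))\,p_mb_2(l)-CA(l)^2\sigma^{\sqrt{A(l)}}\|R_m\|.\tag{21}$$

*Proof.* We have $G_m=\frac14\sum_{i,j\ge0}\langle\tilde R^iR_m\tilde R^j\mu,1\rangle$. By (S1), each term has nonnegative Taylor coefficients.

Fix $h>0$, and put $L=\lceil\sqrt{A(l)}\rceil$ and $H=\lceil hA(l)\rceil$. Keeping only the terms with $i,j\ge L+H$ gives $[G_m]_l\ge[G_m^*]_l$, where
$$G_m^*=\langle\tilde R^{L+H}T\,R_m\,\tilde R^{L+H}T\mu,1\rangle.$$
By (5), (17) and Lemma 5,
$$G_m^*=\chi^2\tilde\lambda^{2H}p_m+O\big(La\,e^{-2cH/a}p_m\big)+O\big(a^2\sigma^L\|R_m\|\big),$$
with constants independent of $h$.

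Insert this into (2). By (3), $e^{-2cH/a}\le\exp(-c'h|s|^{\beta'})$, which is integrable. The first error therefore contributes $O_h(p_mLA(l)/l)=o(p_mb_2(l))$. The second error gives the last term of (21). By dominated convergence, the main term contributes $(\gamma(h)+o(1))p_mb_2(l)$, where
$$\gamma(h)=\frac1{2\pi i\,\kappa^2}\int_{1+i\mathbb R}e^ss^{-2\beta}e^{-h\kappa s^\beta}ds.$$

Bend the contour to the rays $1+ue^{\pm i\psi}$, $u\ge0$, with $\pi/2<\psi<\min(\pi,\pi/(2\beta))$. On these rays $\operatorname{Re}s^\beta\ge0$ and $e^s$ decays exponentially. Dominated convergence and Hankel's formula give $\gamma(h)\to c_2$ as $h\to0$. Since $h$ is arbitrary, (21) follows. ∎

We now choose a cutoff $l_0$.

- If $\|R_m\|=O(p_m)$, the last term of (21) is $o(p_mb_2(l))$. Let $l_0$ be a large constant.
- In the setting of Theorem 3(b), let $l_0=\lceil(\log n)^{5/\beta}\rceil$. For $l_0\le l\le n$, the last term of (21) is $O(n^{-3})$.

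By (15), $\rho_n=\frac1n\sum_{m\le n}m[G_m]_{n-m}$. In both cases, (12) and Lemma 8 give, for $0<\delta<1/2$,
$$\rho_n\ge\big(c_2\Phi_1(\delta)-o(1)\big)b_1(n)+\frac{c_2}4\sum_{l_0\le l<\delta n}p_{n-l}b_2(l).$$
Since $c_2\Phi_1(0)=c_1$ and $\rho_n\sim c_1b_1(n)$, we conclude that
$$\lim_{\delta\to0}\limsup_{n\to\infty}\frac1{b_1(n)}\sum_{l_0\le l<\delta n}p_{n-l}b_2(l)=0.$$

In the first case, the term $l=l_0$ shows that $p_n=o(b_1(n))$. So the finitely many terms with $l<l_0$ are negligible. In the second case, the terms with $l<l_0$ are negligible by (L). Thus (CD) holds, and Theorems 2 and 3 are proved. ∎

## 7. Examples

In both examples $f$ is the tower map over $F$ with height $\varphi$.

### 7.1 Gibbs–Markov maps and continued fractions

Let $F$ be a mixing Gibbs–Markov map, and let $\varphi$ be constant on partition elements and aperiodic in the sense of (S3). On the Lipschitz space, (S1)–(S4) hold and $\|R_n\|=O(p_n)$; see [AD] and [MT1, §11]. So Theorem 2(b) characterises (Mix$_1$) for all such systems with regularly varying tail of index $\beta\in(0,1)$.

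For instance, let $F$ be the Gauss map, $\mu$ the Gauss measure and $a_i$ the continued fraction digits. Take $\varphi=\lfloor a_1^q\rfloor$ with $q>1$. The fixed point with digit $1$ gives aperiodicity. Here $\beta=1/q$ and $A(n)\sim n^\beta\log2$.

Near $n$, the atoms of $p$ have mass $\asymp n^{-2\beta}$ and spacing $\asymp n^{1-\beta}$. For $q\ge2$, the sum in (CD) is therefore at most
$$Cn^{-2\beta}\Big(1+\sum_{1\le i\le C\delta n^\beta}(in^{1-\beta})^{2\beta-1}\Big)\le C\big(n^{-2\beta}+\delta^{2\beta}n^{\beta-1}\big).$$
Conversely, (CD) forces $p_n=o(n^{\beta-1})$. So (CD) holds exactly when $\beta>1/3$. Hence
$$\mu\big\{\lfloor a_1^q\rfloor+\dots+\lfloor a_k^q\rfloor=n\text{ for some }k\big\}\sim\frac{\log2\,\sin(\pi/q)}\pi\,n^{1/q-1}$$
**if and only if $q<3$.** The theorems of [MT1] and [LT] cover only $q<2$, and Gouëzel's hypothesis fails for every $q>1$.

### 7.2 A system with clusters

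Let $F$ be the doubling map on $(0,1]$ with Lebesgue measure. Let $\varphi(y)=\lfloor y^{-1/\beta}\rfloor$ with $\beta>1/2$, so that $A(x)\sim x^\beta$. We show that (Mix$_\vartheta$) holds with
$$\vartheta=(2^{1/\beta}-1)^{-\beta}<1.$$
Cluster constants of this kind are familiar from stable limit laws [DH, G2].

*The spaces.* Let $O_k(h)=\sum_I|I|\operatorname{ess\,osc}_Ih$, summed over dyadic intervals of length $2^{-k}$. Put $\alpha=\beta/4$ and $[h]=\sup_{k\ge0}2^{\alpha k}O_k(h)$. Take $\mathcal B_w=L^1$, $\|h\|=|h|_1+[h]$ and $\mathcal C=\mathcal B$. Then $|h|_\infty\le\|h\|$, which gives (S4). The unit ball of $\mathcal B$ is precompact in $L^1$. Also $O_k(R(1)h)\le O_{k+1}(h)$, which gives (S2).

*The Lasota–Yorke inequality.* Let $E_k$ be the union of the dyadic intervals of length $2^{-k}$ on which $\varphi$ is not constant. The jumps of $\varphi$ are at the points $n^{-\beta}$. Splitting at $n=2^{k/2}$ gives $|E_k|\le C2^{-2\alpha k}$.

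Let $Uh=R(1)(gh)$, where $g$ is a function of $\varphi$ with $|g|\le1$. Then
$$O_k(Uh)\le O_{k+1}(h)+2|E_{k+1}||h|_\infty,\qquad |U^nh|_\infty\le|h|_1+O_n(h).$$
Iterating gives $[U^nh]\le C2^{-\alpha n}[h]+C|h|_1$. The choices $g=1_{\varphi=m}$ and $g=z^{\varphi-1}$ give (S1) and the inequalities in (S3).

*Aperiodicity.* By Hennion's theorem [H], the essential spectral radius of $R(z)$ is less than $1$. Suppose $1\in\operatorname{spec}R(z)$. Then $|z|=1$ and $R(z)h=h$ for some nonzero $h\in\mathcal B$. Expanding $|z^\varphi h-h\circ F|_2^2$ shows that $h\circ F=z^\varphi h$, so $|h|$ is constant.

Choose $k$ with $\sum_{j>k}|E_j|<1/2$. Then $S_n$ is constant on at least half of the dyadic intervals $J$ of length $2^{-k-n}$. For these, $h$ has the same oscillation on $J$ as on $F^nJ$. Since $O_{k+n}(h)\to0$, the function $h$ is constant on some dyadic interval of length $2^{-k}$.

The sum $S_k$ is constant just to the left of that interval's right endpoint. So $h$ is constant near $1$. There $\varphi=1$, and hence $z=1$.

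*The constant.* Put $\omega=2^{-1/\beta}$ and substitute $y=tx^{-\beta}$ in the numerator of $\vartheta(x)$. After multiplication by $x^\beta$, the range $t>t_0$ contributes at most $\int_{t_0}^\infty t^{-1/\beta}dt$, which is small for large $t_0$.

Choose $j$ with $t_0x^{-\beta}\le2^{-j}<2t_0x^{-\beta}$. On $(0,2^{-j}]$ we have $X_i=\lfloor x\omega^it^{-1/\beta}\rfloor$ for $i\le j$. Conditionally on this interval, each $X_i$ with $i>j$ has the law of $\varphi$. So $x^{-1}\sum_{j<i\le L(x)}X_i\to0$ in conditional probability. Therefore
$$\vartheta(x)\to\frac1{\Gamma(1-\beta)}\int_0^\infty\Big(e^{-\frac\omega{1-\omega}t^{-1/\beta}}-e^{-\frac1{1-\omega}t^{-1/\beta}}\Big)dt=\frac{1-\omega^\beta}{(1-\omega)^\beta}=(2^{1/\beta}-1)^{-\beta}.$$
Theorem 1 now gives the claim.

In this example $\|R_n\|_{\mathcal B\to L^1}\le p_n$. So it satisfies (H4)(ii), and it satisfies (H2) as printed in [LT], with the strong norm on the right. Since $\vartheta\ne1$, hypothesis (H2) must be read with the weak norm, which is how the proof in [LT] uses it.

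## References

- [AD] J. Aaronson, M. Denker, Local limit theorems for partial sums of stationary sequences generated by Gibbs–Markov maps, *Stoch. Dyn.* 1 (2001).
- [BGT] N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, Cambridge University Press, 1987.
- [CD] F. Caravenna, R. Doney, Local large deviations and the strong renewal theorem, *Electron. J. Probab.* 24 (2019); arXiv:1612.07635.
- [D] R. Doney, One-sided local large deviation and renewal theorems in the case of infinite mean, *Probab. Theory Related Fields* 107 (1997).
- [DH] R. Davis, T. Hsing, Point process and partial sum convergence for weakly dependent random variables with infinite variance, *Ann. Probab.* 23 (1995).
- [DN] D. Dolgopyat, P. Nándori, Infinite measure renewal theorem and related results, arXiv:1709.04074.
- [GL] A. Garsia, J. Lamperti, A discrete renewal theorem with infinite mean, *Comment. Math. Helv.* 37 (1962/63).
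- [G1] S. Gouëzel, Correlation asymptotics from large deviations in dynamical systems with infinite measure, *Colloq. Math.* 125 (2011).
- [G2] S. Gouëzel, Stable laws for the doubling map, preprint.
- [H] H. Hennion, Sur un théorème spectral et son application aux noyaux lipchitziens, *Proc. Amer. Math. Soc.* 118 (1993).
- [KL] G. Keller, C. Liverani, Stability of the spectrum for transfer operators, *Ann. Scuola Norm. Sup. Pisa* 28 (1999).
- [LT] C. Liverani, D. Terhesiu, Mixing for some non-uniformly hyperbolic systems, arXiv:1308.2422.
- [M] I. Melbourne, Mixing for invertible infinite measure systems, arXiv:1404.4951.
- [MT1] I. Melbourne, D. Terhesiu, Operator renewal theory and mixing rates for dynamical systems with infinite measure, *Invent. Math.* 189 (2012).
- [MT2] I. Melbourne, D. Terhesiu, Renewal theorems and mixing for non Markov flows with infinite measure, *Ann. Inst. H. Poincaré Probab. Statist.* 56 (2020).
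- [T] D. Terhesiu, Krickeberg mixing for $\mathbb Z$ extensions of Gibbs Markov semiflows, arXiv:1901.08648.
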